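\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ps}{\mathbb P_{\cS}}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}

\title[A sharp criterion for persistence in PAVD models]{Preferential Attachment Trees with Vertex Death: A Sharp Criterion for Persistence of the Maximum Degree}
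\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Deijfen's preferential attachment tree with vertex death, in which an alive vertex with $i$ children gains a child at rate $b(i)$ and dies at rate $d(i)$. Let $O_n$ be the label of the oldest alive vertex and $I_n$ that of the alive vertex of largest degree. Persistence means that $I_n/O_n$ is tight, and lack of persistence that it diverges.

Under the Malthusian assumption alone, we prove that persistence occurs if and only if $\sum_i(b(i)+d(i))^{-2}<\infty$ and an explicit uniform average of $d$ is smaller than $\inf_i(b(i)+d(i))$. When $b+d$ diverges we also characterise lack of persistence. This proves a conjecture of Heydenreich and Lodewijks, and covers oscillating, unbounded and critical death rates. Our proofs of lack of persistence need no Malthusian parameter. Persistence, in contrast, can fail without one, even for constant death rates and at most exponential growth. Finally, we prove a central limit theorem for $\log I_n$.
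\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a growing network, early vertices have had the most time to collect edges. Whether this head start decides which vertex has the largest degree is a basic question about preferential attachment. For an attachment function $b$, the answer depends on the convergence of $\sum_ib(i)^{-2}$. This was found by Dereich and M\"orters~\cite{DM} and extended by Galashin~\cite{Gal}, Banerjee and Bhamidi~\cite{BB}, and Iyer~\cite{I24}. We consider the question in a model of Deijfen~\cite{Dei}, in which vertices may also die. The degree $\deg_n(v)$ is the number of children of $v$ at step $n$.

\begin{definition}[Preferential Attachment with Vertex Death, PAVD]
Fix $b\colon\N_0\to(0,\infty)$ and $d\colon\N_0\to[0,\infty)$, and put $a:=b+d$. The tree $T_1$ is a single alive vertex with label $1$. Let $\mathcal A_n$ be the set of alive vertices of $T_n$ and $Z_n:=\sum_{v\in\mathcal A_n}a(\deg_n(v))$. If $\mathcal A_n$ is empty, the process stops. Otherwise exactly one change is made: $v\in\mathcal A_n$ receives an alive child with label $n+1$ with probability $b(\deg_n(v))/Z_n$, and is killed with probability $d(\deg_n(v))/Z_n$.
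\end{definition}

Heydenreich and Lodewijks~\cite{HL} proposed to compare the labels of the richest and the oldest alive vertex. Let $R:=\inf_ia(i)$. Assuming a Malthusian parameter and $b\to\infty$, they showed that these labels are far apart in two regimes. In the `rich are old' regime, either vertices can live forever or $d$ has a limit smaller than $R$; here they need $\sum_ia(i)^{-2}=\infty$ and regularity conditions called $\mathcal K$ and $\mathcal K_\alpha$. In the `rich die young' regime, $\liminf_id(i)>R$; here they need regular variation and growth bounds.

They conjectured that, when $\limsup_id(i)<R$, the series $\sum_ia(i)^{-2}$ alone decides between persistence and its lack~\cite[Conjecture 11.3]{HL}. They also asked whether the Malthusian parameter is needed~\cite[Open Problem 11.4]{HL}. Lodewijks~\cite{L25} then proved persistence for a convergent series in two cases: when vertices can live forever, and when $d$ has a limit smaller than $R$ and a version of $\mathcal K_\alpha$ holds.

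\textbf{Our contribution.} We give a necessary and sufficient condition for persistence for all Malthusian models, and one for lack of persistence when in addition $a\to\infty$. The conjecture is a special case. Its `lack of persistence' half holds without a Malthusian parameter and for every $d$, whereas its `persistence' half fails even under a slight weakening of the Malthusian assumption. The proofs in \cite{HL,L25} for finite lifetimes compute the two labels separately. We compare old vertices with their competitors directly, so that no regularity is needed.

\textbf{Structure of the paper.} Section~\ref{sec:res} contains the results, Section~\ref{sec:emb} the embedding and Section~\ref{sec:heur} heuristics. Section~\ref{sec:pre} collects facts about a single life, proved in Appendix~\ref{app}. We locate the oldest individual in Section~\ref{sec:old} and compare it with the richest in Sections~\ref{sec:lack} and~\ref{sec:pers}. Section~\ref{sec:proofs} completes the proofs and Section~\ref{sec:disc} lists what remains open.

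\textbf{Notation.} The letters $c$ and $C$ denote positive constants. We write $x_n\asymp y_n$ when $x_n/y_n$ is bounded away from $0$ and $\infty$, and $\mathcal O_\P(1)$ for a tight sequence. `With high probability' (whp) means with probability tending to one.

\section{Results}\label{sec:res}

Let $\cS$ be the event that the process never stops and $\Ps:=\P(\,\cdot\mid\cS)$. On $\cS$, set
\[
O_n:=\min\mathcal A_n,\qquad M_n:=\max_{v\in\mathcal A_n}\deg_n(v),\qquad I_n:=\min\{v\in\mathcal A_n:\deg_n(v)=M_n\}.
\]
As in~\cite{HL}, \emph{persistence} and \emph{lack of persistence} are the statements
\begin{gather}
(I_n/O_n)_{n\in\N}\text{ is tight under }\Ps,\tag{P}\label{P}\\
I_n/O_n\to\infty\text{ in $\Ps$-probability}.\tag{NP}\label{NP}
\end{gather}
Let $D,E_0,E_1,\ldots$ be independent, with $E_i\sim\mathrm{Exp}(a(i))$ and $\P(D\ge k)=\prod_{i<k}b(i)/a(i)$. Define
\[
S_k:=\sum_{i<k}E_i,\qquad L:=S_{D+1},\qquad \vp_r(k):=\sum_{i<k}\frac1{a(i)^r},\qquad q_k(\lambda):=\prod_{i<k}\frac{b(i)}{a(i)+\lambda},
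\]
and $\widehat\mu(\lambda):=\sum_{k\ge1}q_k(\lambda)$. In continuous time, $D$ is the final degree of a vertex and $L$ its lifetime. Our criteria use two further quantities:
\begin{align*}
d^\sharp&:=\inf\bigg\{\theta\ge0:\ \sup_{j\le k}\sum_{i=j}^k\Big[\log\Big(1+\frac{d(i)}{b(i)}\Big)-\frac\theta{a(i)}\Big]<\infty\bigg\}\in[0,\infty],\\
\Gamma(k)&:=\frac{\P(L>\vp_1(k))}{\P(D\ge k)}.
\end{align*}
Informally, $d^\sharp$ is the largest average of $d$, with weights $1/a$, over long stretches of degrees. If $b\to\infty$, then $d^\sharp\le\limsup_id(i)$, because $\log(1+x)\le x$.

\subsection{Assumptions}
Throughout, we assume that $\P(\cS)>0$, or equivalently $\E D>1$, and that
\begin{equation}
\sum_{i\ge0}\frac{1+d(i)}{a(i)}=\infty.\tag{N-S}\label{NS}
\end{equation}
This ``No-Star'' condition says that $\vp_1(\infty)=\infty$ or $D<\infty$ almost surely. It only excludes that one individual has infinitely many children in finite time, and is weaker than the standing assumption $\vp_1(\infty)=\infty$ of~\cite{HL}. Where stated, we use
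\begin{gather}
\widehat\mu(\lambda^*)=1\text{ for some }\lambda^*>0,\text{ and }\widehat\mu(\lambda)<\infty\text{ for some }\lambda\in(0,\lambda^*),\tag{Ma}\label{Ma}\\
\textstyle\sum_{i\ge0}a(i)^{-2}<\infty,\tag{C-V}\label{CV}\\
\textstyle\sum_{i\ge0}a(i)^{-2}=\infty.\tag{D-V}\label{DV}
\end{gather}
Assumption~\eqref{Ma} implies both standing assumptions.

\subsection{Main results}

\begin{theorem}[Persistence]\label{thm:P}
Consider the condition
\begin{equation}\label{eq:crit}
\sum_{i\ge0}\frac1{(b(i)+d(i))^2}<\infty\qquad\text{and}\qquad d^\sharp<R.
\end{equation}
If it fails, then $I_n/O_n\to\infty$ in $\Ps$-probability along a subsequence. If it holds and \eqref{Ma} is satisfied, then \eqref{P} holds. Thus, under \eqref{Ma}, persistence is equivalent to \eqref{eq:crit}.
\end{theorem}

By Lemma~\ref{lem:CV}, condition \eqref{eq:crit} says exactly that $\vp_2+\Gamma$ is bounded. The same sequence governs lack of persistence.

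\begin{theorem}[Lack of persistence]\label{thm:NP}\leavevmode
\begin{itemize}
\item[(i)] If $\liminf_id(i)>R$, then \eqref{NP} holds.
\item[(ii)] Suppose that $a\to\infty$, or that $d$ is bounded and $\inf_ib(i)>0$. If $\vp_2(k)+\Gamma(k)\to\infty$, then \eqref{NP} holds.
\item[(iii)] Conversely, \eqref{Ma} and \eqref{NP} imply that $\vp_2(k)+\Gamma(k)\to\infty$.
\end{itemize}
\end{theorem}

Parts (i) and (ii) make no assumption on the growth of the tree. Part (i) removes all regularity and growth assumptions from the lack of persistence in~\cite[Theorem 2.10]{HL}.

\begin{corollary}\label{cor}
Suppose that $b\to\infty$. If \eqref{DV} holds or $\liminf_id(i)\ge R$, then \eqref{NP} holds. If \eqref{CV} and \eqref{Ma} hold and $\limsup_id(i)<R$, then \eqref{P} holds. In particular, \cite[Conjecture 11.3]{HL} is true.
\end{corollary}

For $d\equiv0$, Iyer~\cite{I26}, building on Galganov and Ilienko~\cite{GI}, found a model that satisfies \eqref{CV} but has no persistent hub. Its branching process explodes. On the other hand, when vertices can live forever, \eqref{CV} and finiteness of $\widehat\mu$ at one point suffice for persistence~\cite{I24,L25}. This is false for finite lifetimes.

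\begin{theorem}[The role of the Malthusian parameter]\label{thm:ex}
There is a model with $d\equiv1$, $b(i)\ge i+2$, $\vp_1(\infty)=\infty$ and $\widehat\mu(3)\le1$ in which \eqref{P} fails, although \eqref{eq:crit} holds.
\end{theorem}

Our last result is quantitative. Theorems 2.3 and 2.5 of~\cite{HL}, which extend~\cite{BB}, determine $\log O_n$, $\log I_n$ and $\vp_1(M_n)$ up to errors of smaller order than $\vp_2(M_n)$. We drop the convergence of $d$ and the conditions $\mathcal K$ and $\mathcal K_\alpha$, reduce two of the errors to $\mathcal O_\P(1)$, and find the limit law of the third.

\begin{theorem}[Fluctuations]\label{thm:clt}
Suppose that \eqref{Ma} and \eqref{DV} hold, that $b\to\infty$ and that $d$ is bounded. Let $v_n$ solve $\e^{-\lambda^*v}\P(L>v)=1/n$, and set
\[
k_n:=\max\{k:q_k(\lambda^*)\ge1/n\},\qquad \psi(k):=\sum_{i<k}\frac1{a(i)+\lambda^*}.
\]
Then, under $\Ps$, we have $\log O_n=\log n-\lambda^*v_n+\mathcal O_\P(1)$ and $\vp_1(M_n)=\vp_1(k_n)+\mathcal O_\P(1)$, and
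\[
\frac{\log I_n-\log n+\lambda^*\psi(k_n)}{\lambda^*\sqrt{\vp_2(k_n)}}\overset{\dd}{\longrightarrow}\mathcal N(0,1).
\]
\end{theorem}

For random recursive trees, Gaussian limits for labels of high-degree vertices appear in~\cite{L22}.

\textbf{Examples.} In (1) and (2), let $b(i)=i+1$ and let $d$ vanish on a long initial segment. Then $R=1$. Moreover \eqref{Ma} holds, since $\widehat\mu(3/2)$ is close to $2$, its value for $d\equiv0$.

(1) If $d$ eventually alternates between $0$ and $3/2$, then $d^\sharp=3/4$. Persistence occurs, although $\limsup_id(i)>R$.

(2) Let $d=2$ on the blocks $[n_\ell,\ell n_\ell]$ and $d=0$ elsewhere, where $n_\ell$ grows very fast. Then $d^\sharp=2$, so \eqref{P} fails. The bound $G(u)\le Q(u/2)+\P(\zeta_0>u/2)$, from \eqref{eq:L} below, shows that $\Gamma(n_\ell)$ is bounded, so \eqref{NP} fails too. Here $\P(L>u)=\e^{-o(u)}$ by Lemma~\ref{lem:CV}(a). Hence the decay exponent of the lifetime, suggested in~\cite[Open Problem 11.2]{HL} to separate the regimes, does not determine persistence.

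(3) Some side condition is needed in Theorem~\ref{thm:NP}(ii), because of ties. Let $d\equiv0$. Given $b(0),\ldots,b(k-1)$, suppose that vertices of degree $k$ are never selected, and choose a step $n_k\geq k$ by which the root has degree $k$ with probability at least $1-1/k$. Then choose $b(k)\le1$ so small that it affects the first $n_k$ steps with probability at most $1/k$. Now \eqref{DV} holds, but $I_{n_k}=O_{n_k}=1$ whp.

\section{Methodology: the branching process in order of birth}\label{sec:emb}

We use the Athreya--Karlin embedding~\cite{AK} in the form of~\cite{Dei,HL}. In a Crump--Mode--Jagers process, every individual receives an independent \emph{life}, that is, a copy of $(D,(E_i)_i)$. It gives birth at ages $S_1,\ldots,S_D$ and dies at age $L$. Let $0=\tau_1<\tau_2<\cdots$ be the times of the successive births and deaths. Observed at these times, the process is the PAVD model~\cite[Section 3]{HL}.

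The $j$th individual to be born has \emph{rank} $j$ and birth time $\sigma_j$. Its identity and birth time are determined by the lives of ranks $1,\ldots,j-1$. Therefore \emph{the lives, listed by rank, are i.i.d.} After extinction we continue the list with unused lives and put $\sigma_j=\infty$. The label of rank $j$ lies in $[j,2j]$, so ranks may replace labels in \eqref{P} and \eqref{NP}. On $\cS$,
\begin{equation}\label{eq:tau}
\sigma_{\lceil n/2\rceil}\le\tau_n\le\sigma_n.
\end{equation}
Let $B(t)$ be the number of individuals born by time $t$, and $N_k(t)$ the number alive with degree $k$ at time $t$. Let $\vartheta_k$ be the first time at which some individual reaches degree $k$.

For the population, `almost surely', `whp' and `tight' refer to $\Ps$. We often bound probabilities under $\P$ and use that $\Ps\le\P/\P(\cS)$.

\begin{theorem}[Nerman~\cite{Ner}, Theorems 5.4 and 6.3; Doney~\cite{Don}]\label{thm:ner}
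Assume \eqref{Ma}. Almost surely on $\cS$, the following hold: $B(t+1)/B(t)\to\e^{\lambda^*}$; the proportion of born individuals that are alive converges to a constant; and $\e^{-\lambda^*t}B(t)\to W<\infty$. If $Z:=\sum_{k=1}^D\e^{-\lambda^*S_k}$ satisfies $\E[Z\log^+Z]<\infty$, then $W>0$ almost surely on $\cS$.
\end{theorem}

\section{Heuristics}\label{sec:heur}

Only boundedly many alive individuals have a label comparable to $O_n$. Call them old survivors. Conditioning on a long life can only slow an individual down, so old survivors do not reproduce unusually fast.

Under \eqref{DV}, the time $S_k$ needed to reach a large degree is widely spread. A bounded delay at birth then costs almost nothing, and it multiplies the number of competitors. The old survivors lose.

Under \eqref{CV}, we have $S_k=\vp_1(k)+\mathcal O_\P(1)$, and making up for a late birth is very unlikely. The old survivors win if they have kept the typical pace. However, an individual can also reach old age by pausing at a degree where $a=R$. A pause of length $x$ has probability $\e^{-Rx}$. Living that long at the typical pace has probability about $\e^{-d^\sharp x}$ on the worst stretches of degrees. Long pauses are thus irrelevant exactly when $d^\sharp<R$.

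\section{Preliminaries: a single life}\label{sec:pre}

Let $X(u)$ be the degree at age $u$, with $X(u):=-1$ before birth and after death. We write $\P_k$ for the law of this Markov chain started at degree $k$. For $u\in\R$, put
\[
p_k(u):=\P(X(u)=k),\qquad G(u):=\P(L>u),\qquad Q(u):=\P(\vp_1(D+1)>u).
\]
By first waiting a time $x\ge0$ at degree $0$,
\begin{equation}\label{eq:delay}
p_k(u+x)\ge\e^{-a(0)x}p_k(u),\qquad G(u+x)\ge\e^{-a(0)x}G(u).
\end{equation}
Given $D$, the lifetime increases with each $E_i$. So, for every decreasing event $F$ of $(E_i)_i$, Harris' inequality gives
\begin{equation}\label{eq:harris}
\P(F,\,L>u)\le\P(F)G(u).
\end{equation}
The density $f_k$ of $S_k$ is log-concave, hence unimodal. A log-concave density of variance one is bounded by one~\cite[Lemma 5.5]{LV}. This gives the first of the relations
\begin{equation}\label{eq:dens}
f_k\le\vp_2(k)^{-1/2},\qquad b(k-1)p_{k-1}=\P(D\ge k)f_k.
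\end{equation}
In the second, both sides are the rate of arrival at degree $k$.

If $u\in[\vp_1(k),\vp_1(k+1))$, then $Q(u)=\P(D\ge k)$. If also $R>0$, then \eqref{eq:delay} gives $G(u)/Q(u)\asymp\Gamma(k)$. Finally, define
\[
\zeta^-:=\sup_{k\ge0}(\vp_1(k)-S_k),\qquad \zeta_K:=\sup_{k\ge K}\sum_{i=K}^{k-1}\Big(E_i-\frac1{a(i)}\Big).
\]
These variables are independent of $D$ and, under \eqref{CV}, finite. In that case
\begin{equation}\label{eq:L}
\vp_1(D+1)-\zeta^-\le L\le S_K+\vp_1(D+1)+\zeta_K.
\end{equation}

\begin{lemma}[Converging variance]\label{lem:CV}
Assume \eqref{CV}. Then $\zeta^-$ has all exponential moments, and:
\begin{itemize}
\item[(a)] $G(u)\ge c\int_0^\infty\e^{-Rx}Q(u-x)\,\dd x\ge cQ(u)/R$ for all $u$.
\item[(b)] The statements $\sup\Gamma<\infty$, $\inf Q/G>0$ and $d^\sharp<R$ are equivalent.
\item[(c)] $\Gamma\to\infty$ if and only if $Q=o(G)$. This holds if $\vp_1(\infty)<\infty$ or $\liminf_id(i)\ge R$.
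\item[(d)] Suppose that $Q(u_n-x)=o(G(u_n))$ for every $x\geq0$. Then there is $K\in\N$ such that $\P(S_K\le y,\,L>u_n-x)=o(G(u_n))$ for all $x,y\geq0$.
\end{itemize}
\end{lemma}

\begin{lemma}[The rich die young]\label{lem:rdy}
If $\liminf_id(i)>R$, then for every $C>0$,
\[
\lim_{K\to\infty}\sup_{u\ge0}\P(D\ge K,\,S_K\le u+C\mid L>u)=0.
\]
\end{lemma}

\section{The oldest alive individual}\label{sec:old}

\subsection{Growth without a Malthusian parameter}
Part (b) of the next lemma is in the spirit of Dekking and Host~\cite{DH}. Part (c) adapts an argument from~\cite{I26}.

\begin{lemma}\label{lem:growth}\leavevmode
\begin{itemize}
\item[(a)] There is a constant $c_0$ such that, almost surely, $\sigma_{2j}\le\sigma_j+c_0$ for all large $j$.
\item[(b)] There are deterministic non-decreasing sequences $(t_n)$ and $(m_k)$ such that $\sigma_n-t_n$, $\tau_n-t_n$ and $\vartheta_k-m_k$ are tight. Moreover, $t_{2n}-t_n$ is bounded.
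\item[(c)] If $(t_n)$ is bounded, then $I_n/O_n\to\infty$ almost surely.
\item[(d)] If $t_n\to\infty$, then for each $k\in\N_0$, almost surely,
\begin{equation}\label{eq:lln}
\sup_{r\ge0}\Big|\sum_{j\le m}\big(\ind\{\text{rank $j$ is alive with degree $k$ at time $r$}\}-p_k(r-\sigma_j)\big)\Big|=o(m).
\end{equation}
Also, $N_k(r)\ge\kappa_kB(r-1)$ for all large $r$, with a constant $\kappa_k>0$. Hence $M_n\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose $x>0$ and $\rho>1$ such that the mean number of children born by age $x$ exceeds $\rho$. By the strong law for the list of lives, $\sigma_{\lceil\rho j\rceil}\le\sigma_j+x$ for all large $j$. Now iterate.

(b) Let $U$ be any of the times $\sigma_n$ or $\vartheta_k$. For each $\eps>0$ there is $C$, not depending on $U$ or $s$, such that
\begin{equation}\label{eq:amp}
\P(U\le s)\ge\eps\quad\Longrightarrow\quad\P(\cS,\,U>s+C)\le\eps.
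\end{equation}
Indeed, take $\ell$ with $(1-\eps)^\ell\le\eps/2$. Generation sizes diverge on $\cS$. So, outside a part of $\cS$ of probability $\eps/2$, some fixed generation has $\ell$ members born by a fixed time $C$. They start independent copies of the process. If one copy has $U\le s$, the whole process has $U\le s+C$.

Let $m(U):=\inf\{s:\P(U\le s)\ge\P(\cS)/2\}$ and $\eps<\P(\cS)/2$. Then \eqref{eq:amp} gives $\P(\cS,U>m(U)+C)\le\eps$. It also gives $\P(U\le m(U)-C-1)<\eps$, as otherwise $\P(U\le m(U)-1)>\P(\cS)/2$. Take $t_n:=m(\sigma_n)$ and $m_k:=m(\vartheta_k)$. The other claims follow from (a) and \eqref{eq:tau}.

(c) Here $\sigma_\infty:=\lim_j\sigma_j$ is finite. The lifetimes are i.i.d.\ and unbounded, so one exceeds $\sigma_\infty$, and $O_n$ is bounded. By \eqref{NS}, the degree of each individual is bounded on $[0,\sigma_\infty]$.

For each $k$, infinitely many individuals reach degree $k$ before $\sigma_\infty$. Otherwise all degrees would be bounded, so that $Z_n=\mathcal O(n)$ and $\tau_n\to\infty$. The holding times of these individuals at degree $k$ are i.i.d.\ exponential, so one exceeds $\sigma_\infty$. Thus $M_n\to\infty$, which forces $I_n\to\infty$.

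(d) The indicator in \eqref{eq:lln} is the difference of $\ind\{D\ge k,\sigma_j+S_\ell\le r\}$ for $\ell=k$ and $\ell=k+1$, evaluated on the $j$th life. Centre each of these by its conditional mean given the earlier lives. For $\ell=0$ the result is zero. For $\ell\ge1$, Azuma's inequality and the Borel--Cantelli lemma bound the centred sums by $m^{2/3}$ at all $r\in\{0,1/m,2/m,\ldots,m\}\cup\{\infty\}$, for large $m$.

Since $f_\ell\le a(0)$, the sum of the conditional means grows by at most $a(0)$ between consecutive finite grid points. Between $m$ and $\infty$ it grows by $o(m)$, since $\sigma_m=\mathcal O(\log m)$ by (a). Monotonicity in $r$ gives \eqref{eq:lln}.

Finally, let $m=B(r-1)$. For large $r$, the ranks in $(m/2,m]$ have ages in $[1,1+c_0]$ at time $r$. There $p_k$ is bounded below, so \eqref{eq:lln} gives the bound on $N_k(r)$.
\end{proof}

By (c), all our claims that $I_n/O_n$ diverges are true when $(t_n)$ is bounded. Under \eqref{Ma}, this case is excluded by Theorem~\ref{thm:ner}. \emph{From now on we assume that $t_n\to\infty$.} Then also $m_k\to\infty$, since $\vartheta_k\ge\sigma_k$.

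\subsection{Old survivors}
Define $j_n:=\max\{j:jG(t_n-t_j)\le1\}$ and $u_n:=t_n-t_{j_n}$.

\begin{proposition}\label{prop:old}
We have $c\le j_nG(u_n)\le1$, $u_n\to\infty$ and $\sup_n(u_{n+1}-u_n)<\infty$. Moreover, $\log(O_n/j_n)$ is tight.
\end{proposition}

\begin{proof}
The increments of $(t_j)$ are bounded. So the first claim follows from the maximality of $j_n$ and \eqref{eq:delay}. If $u_n$ were bounded along a subsequence, then so would be $j_n$ and hence $t_n$, which is impossible. As $j_n$ is non-decreasing, $u_{n+1}-u_n\le t_{n+1}-t_n$.

By Lemma~\ref{lem:growth}(b), we may restrict to the event $|\tau_n-\sigma_{j_n}-u_n|\le C$. A rank below $\eps j_n$ that is alive at $\tau_n$ then has $L>u_n-C$. Such a rank exists with probability at most $\eps\e^{a(0)C}$. On the other hand, some rank in $(j_n,Aj_n]$ has $L>u_n+C$, with probability tending to one as $A\to\infty$, uniformly in $n$. This individual has not died by time $\tau_n$, so the oldest alive rank is at most $Aj_n$.
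\end{proof}

Fix $A\in\N$ and put $J:=Aj_n$. Call an individual \emph{old} if its rank is at most $J$, and an \emph{old survivor} if it is also alive at $\tau_n$. By Proposition~\ref{prop:old}, $I_n/O_n$ diverges in probability along a sequence if, for every $A$,
\begin{equation}\label{eq:goal}
\Ps(\text{some old survivor has degree $M_n$ at time }\tau_n)\to0.
\end{equation}
Let $\cE_n=\cE_n(C)$ be the event that $|\tau_n-t_n|\le C$, and that $\sigma_J$ and the birth times of all old survivors lie within $C$ of $t_{j_n}$. By Lemma~\ref{lem:growth}(b) and Proposition~\ref{prop:old}, $\inf_n\Ps(\cE_n)\to1$ as $C\to\infty$. So it suffices to prove \eqref{eq:goal} on $\cE_n$, for fixed $C$. On $\cE_n$, the ages of the old survivors lie within $2C$ of $u_n$. For any property $F$ of a life, a union bound gives
\begin{equation}\label{eq:union}
\P(\cE_n,\text{ some old survivor has }F)\le Aj_n\P(F,\,L>u_n-2C)\le A\,\frac{\P(F,\,L>u_n-2C)}{G(u_n)}.
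\end{equation}

\section{Lack of persistence}\label{sec:lack}

We prove \eqref{eq:goal} in two ways. The first applies when individuals of high degree can live for a time of order one. The second allows arbitrarily short remaining lifetimes.

\subsection{Competitors with a long remaining lifetime}

\begin{proposition}\label{prop:window}
Assume \eqref{DV}. Suppose that there is an infinite set $\mathcal D\subseteq\N$ such that $\inf_{k\in\mathcal D}\P_k(L>x)>0$ for every $x$. Then $I_n/O_n\to\infty$ in probability along a subsequence. If $\mathcal D=\N$ and $\inf_kb(k)/(1+d(k))>0$, then \eqref{NP} holds.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{If $k=k(n)\to\infty$ and $t_n-m_k$ is bounded above, then whp no old survivor has degree at least $k$.}

Suppose not. By \eqref{eq:union}, there are $C,\eps>0$ such that, along a subsequence,
\[
j_n\P(D\ge k,\,S_k\le u_n+2C,\,L>u_n-2C)\ge\eps.
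\]
Then $j_n\P(D\ge k)\ge\eps$. Also $\P(S_k\le u_n+2C)\ge\eps':=\eps\e^{-2a(0)C}$, by \eqref{eq:delay} and \eqref{eq:harris}. For any fixed $y$, \eqref{eq:dens} and \eqref{DV} now give $\P(S_k\le u_n-y)\ge\eps'/2$ for large $n$.

So, with probability at least $c:=1-\e^{-\eps\eps'/2}$, one of the first $j_n$ lives has $D\ge k$ and $S_k\le u_n-y$. This event increases with the final degrees in the list. So does $\cS$, which says that for every $j$ the first $j$ final degrees sum to at least $j$. By Harris' inequality,
\[
\Ps(\vartheta_k\le\sigma_{j_n}+u_n-y)\ge c.
\]
As $c$ does not depend on $y$, this contradicts the tightness of $\vartheta_k-m_k$ and $\sigma_{j_n}+u_n-t_n$.

\textbf{Step 2.} \emph{For each $\eps>0$ there is $x_\eps$ such that $\Ps(M_n<k)\le\eps$ whenever $k\in\mathcal D$ and $t_n-m_k\ge x_\eps$.}

Choose $C$ such that $\Ps(|\tau_n-t_n|>C)\le\eps/2$ and $\P(|\vartheta_k-m_k|\le C)\ge\P(\cS)/2$ for all $n$ and $k$. Let $r:=t_n-m_k-2C$. The $N_0(r)$ childless individuals alive at time $r$ start independent copies of the process. In each copy, with probability bounded below uniformly in $k\in\mathcal D$, degree $k$ is first reached during $[t_n-3C,t_n-C]$, by an individual that then lives for another $4C$. Since $N_0(r)\to\infty$ as $r\to\infty$, the claim follows.

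\textbf{Step 3.} For $k\in\mathcal D$, let $n$ be the first index with $t_n\ge m_k+x_\eps$. Both steps apply, so along these indices the probability in \eqref{eq:goal} is at most $\eps+o(1)$, for every $A$. A diagonal choice gives the subsequence.

Under the additional assumptions, $\Ps(\vartheta_{k+1}\le\vartheta_k+1)$ is bounded below. Indeed, it suffices that the first individual of degree $k$ has another child within unit time, and that this child's line survives. By tightness, $m_{k+1}-m_k$ is bounded. So both steps apply to all large $n$, with $k(n):=\max\{k:m_k\le t_n-x_\eps\}$.
\end{proof}

\subsection{An exchangeability argument}

\begin{proposition}\label{prop:exch}
Suppose that $a\to\infty$ and $D<\infty$ almost surely. Under \eqref{DV}, \eqref{NP} holds. Under \eqref{CV}, $I_n/O_n\to\infty$ in probability along any sequence on which
\begin{equation}\label{eq:slow}
Q(u_n-x)=o(G(u_n))\qquad\text{for every }x\geq0.
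\end{equation}
\end{proposition}

\begin{proof}
As $L<\infty$, we have $j_n\to\infty$. Fix $A$, $C$ and $\delta\in(0,1)$. In this proof we also require old individuals to be born by time $t_{j_n}+C$. On $\cE_n$ this changes nothing.

For a degree $K$ to be chosen, let $w(r)$ be the proportion of old individuals among those alive with degree $K-1$ at time $r$. Call the individuals that reach degree $K$ \emph{entrants}. Let $r_1<r_2<\cdots$ be their times of entry, and call $w_i:=w(r_i-)$ the \emph{weight} of entrant $i$.

\textbf{Step 1: old survivors have small weights.} We find $K$ such that
\begin{equation}\label{eq:s1}
\limsup_n\Ps(\cE_n,\text{ some old survivor is an entrant of weight}>\delta)\le\delta.
\end{equation}
For any $K$, Lemma~\ref{lem:growth}(a) and (d) provide a constant $Y$ such that, whp, $N_{K-1}(r)\ge J/\delta$ for all $r\ge\sigma_J+Y$. Thus $w(r)\le\delta$ for these $r$.

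Under \eqref{CV}, take $K$ from Lemma~\ref{lem:CV}(d). By \eqref{eq:union}, on $\cE_n$, whp every old survivor has $S_K>Y+2C$. It can then only enter after $\sigma_J+Y$, and \eqref{eq:s1} follows.

Under \eqref{DV}, write $\phi:=\vp_1(K)$ and $s:=\sqrt{\vp_2(K)}$. As $K\to\infty$, we have $s\to\infty$, and $s=o(\phi)$ since $\vp_2\le\vp_1/R$. By \eqref{eq:union}, \eqref{eq:harris} and Chebyshev's inequality, there is $z$, independent of $K$, such that
\[
\Ps(\cE_n,\text{ some old survivor has }S_K\le\phi-zs)\le\delta.
\]
If $s\ge2C$, it thus suffices to show that, on $\cE_n$, whp $w(r)\le\delta$ whenever
\begin{equation}\label{eq:range}
\phi-(z+1)s\le r-\sigma_J\le Y.
\end{equation}
There is $\gamma=\gamma(z)\in(0,1]$ such that, for all large $K$,
\begin{equation}\label{eq:uni}
f_K(v)\ge\gamma f_K(v')\qquad\text{whenever }\phi-(z+2)s\le v\le v'.
\end{equation}
This is clear if $v$ lies to the right of the mode. Otherwise $sf_K(v)\ge\P(-z-3\le(S_K-\phi)/s\le-z-2)$. This is bounded below by Lyapunov's central limit theorem, while $sf_K(v')\le1$ by \eqref{eq:dens}.

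Choose $h\in\N$ with $(2^h-1)\gamma\ge2/\delta$. Then choose $K$ so large that \eqref{eq:uni} holds, $s\ge\max\{2C,hc_0\}$ and $\phi>(z+2)s$. Whp, for all $r$ as in \eqref{eq:range}, the ranks in $(J,2^hJ]$ have ages in $[\phi-(z+2)s,\,r-\sigma_J]$ at time $r$. Since $p_{K-1}$ is a multiple of $f_K$, \eqref{eq:uni} gives
\[
\sum_{J<j\le2^hJ}p_{K-1}(r-\sigma_j)\ge\max\Big\{\frac2\delta\sum_{j\le J}p_{K-1}(r-\sigma_j),\ \gamma Jp_{K-1}(Y)\Big\}.
\]
By \eqref{eq:lln}, $w(r)\le\delta/2+o(1)$ uniformly in these $r$. This proves \eqref{eq:s1}.

\textbf{Step 2: forgetting identities.} Consider the following anonymous history. For each event it records the time and whether it is a birth or a death. If the acting individual has degree below $K$, it records this degree. Otherwise it records the index of the acting entrant. The transition rates do not depend on identities. So, given this history, the acting individual at each event of degree below $K$ is chosen uniformly among the alive individuals of that degree, whatever the earlier choices were. In particular, given the history and all choices before $r_i$, entrant $i$ is old with probability $w_i$.

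The history determines $\cS$ and the set $\mathcal T$ of entrants that are alive with degree $M_n$ at $\tau_n$. Stopping before the conditional probabilities sum to more than $3\delta$, a union bound gives
\begin{equation}\label{eq:s2}
\Ps(\text{some $i\in\mathcal T$ with $w_i\le\delta$ is old})\le3\delta+\Ps\Big(\sum_{i\in\mathcal T}w_i\ind\{w_i\le\delta\}>3\delta\Big).
\end{equation}

\textbf{Step 3: ties carry little weight.} Generate the process by giving the entrants, in order of entry, i.i.d.\ continuations with law $\P_K$. Let $\mathcal G_i$ be generated by the first $i$ continuations and by all randomness used at degrees below $K$. Then $r_i$ and $w_i$ are $\mathcal G_{i-1}$-measurable.

Put $t^+:=t_n+C$. Let $p'_k(u):=\P_K(X(u)=k)$ and $G':=\sum_{k\geq K}p'_k$; both vanish for $u<0$. The bound \eqref{eq:delay} holds for $p'_k$ with $a(K)$ in place of $a(0)$. The expected time spent at degree $k$ is at most $1/a(k)$, from any starting point. Hence, for $u\ge0$,
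\begin{equation}\label{eq:atom}
p'_k(u)\le\e^{a(K)}\int_u^{u+1}p'_k(v)\,\dd v\le\e^{a(K)}\frac{G'(u)}{a(k)}.
\end{equation}
By Step 2, the mean of $\sum_iw_iG'(t^+-r_i)$ is the expected number of old individuals alive with degree at least $K$ at time $t^+$. This is at most $JG(u_n)\le A$. Define
\[
\widehat w_i:=w_i\,\ind\{w_i\le\delta\}\,\ind\Big\{\sum_{\ell\le i}w_\ell G'(t^+-r_\ell)\le A/\delta\Big\},\qquad\beta_k:=\sum_i\widehat w_i\,p'_k(t^+-r_i).
\]
By Markov's inequality, the second indicator equals one for all $i$ with probability at least $1-\delta$. Below, $C_1,C_2,C_3$ do not depend on $n$, $k$ or $K'$. By construction and \eqref{eq:atom}, we always have $\sum_k\beta_k\le C_1$ and $\beta_k\le C_1/a(k)$.

For each $k\ge K$, split $[t_n-C,t^+]$ into $\lceil2Ca(k)\rceil$ intervals of length at most $1/a(k)$. For one such interval $[x,y]$, let
\[
V_i:=\widehat w_i\,\ind\{\text{entrant $i$ is alive with degree $k$ at some time in }[x,y]\}.
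\]
Such an entrant either still has degree $k$ at time $y$, or leaves this state during $[x,y]$. So
\[
\E[V_i\mid\mathcal G_{i-1}]\le\widehat w_i\Big(p'_k(y-r_i)+a(k)\int_x^yp'_k(r-r_i)\,\dd r\Big)\le C_2\widehat w_i\,p'_k(t^+-r_i).
\]
These conditional means sum to at most $C_2\beta_k\le C_1C_2/a(k)$. Conditioning three times, starting with the largest index, gives
\[
\E\sum_{i<\ell<m}V_iV_\ell V_m\le\Big(\frac{C_1C_2}{a(k)}\Big)^2C_2\,\E\beta_k.
\]
Suppose that $V:=\sum_iV_i>3\delta$. Since each $V_i\le\delta$, the triple sum is then at least $V(V-\delta)(V-2\delta)/6\ge\delta^3$. So the probability that $V>3\delta$ for some $k\ge K'$ and some interval is at most
\[
\frac{C_1^2C_2^3}{\delta^3}\sum_{k\ge K'}\frac{\lceil2Ca(k)\rceil}{a(k)^2}\,\E\beta_k\le\frac{C_3}{\inf_{k\ge K'}a(k)}.
\]
As $M_n\to\infty$ and $a\to\infty$, we may let $K'\to\infty$ after $n\to\infty$. Thus the last event in \eqref{eq:s2}, intersected with $\cE_n$, has $\Ps$-probability at most $\delta/\P(\cS)+o(1)$.

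Together with \eqref{eq:s1}, this bounds the probability in \eqref{eq:goal} by $4\delta+\delta/\P(\cS)+2\Ps(\cE_n^c)+o(1)$. Let $\delta\to0$ and then $C\to\infty$.
\end{proof}

\section{Persistence}\label{sec:pers}

\begin{proposition}\label{prop:pers}
Assume \eqref{Ma} and \eqref{CV}. If $Q(u_n-x_0)\ge cG(u_n)$ along a sequence, for constants $x_0\ge0$ and $c>0$, then $I_n/O_n$ is tight along that sequence.
\end{proposition}

\begin{proof}
Write $j=j_n$ and $u=u_n$, and fix $\eps>0$. By Theorem~\ref{thm:ner}, $\Delta:=\sup_{t\geq0}B(t+1)/B(t)$ is finite, and $i\le j\Delta^{\sigma_i-\sigma_j+1}$ for all $i\ge j$. Combine this with Lemma~\ref{lem:growth}(a) and (b). There are $C,\eta>0$ such that, with probability at least $1-\eps$,
\begin{equation}\label{eq:ages}
u-C-C\log(i/j)\le\tau_n-\sigma_i\le u+C-\eta\log(i/j)\qquad\text{for all }i\ge j.
\end{equation}
We work on this event.

Choose $y$ with $\P(\zeta^-\le y,\,\zeta_0\le y)\ge1/2$. Call a life \emph{good} if $\zeta^-\le y$, $\zeta_0\le y$ and $\vp_1(D+1)>u-x_0$. This has probability at least $Q(u-x_0)/2\ge c'/j$. Take $A$ so large that $\eta\log A\ge C+x_0+y$, and that some rank in $(Aj,2Aj]$ is good with probability at least $1-\eps$. For large $n$, this individual is alive at $\tau_n$, by \eqref{eq:L} and \eqref{eq:ages}. If its degree is $k$, then its age is less than $S_{k+1}\le\vp_1(k)+1/R+y$. Hence $\vp_1(M_n)\ge u-x$, for a constant $x\geq0$.

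Now suppose that rank $i>j$ has a degree $k$ with $\vp_1(k)\ge u-x$ at time $\tau_n$. Its life satisfies
\[
\vp_1(D+1)>u-x\qquad\text{and}\qquad\zeta^-\ge\vp_1(k)-S_k\ge\eta\log(i/j)-x-C.
\]
These two events are independent. By Lemma~\ref{lem:CV}(a) and \eqref{eq:delay}, the first has probability $\mathcal O(1/j)$. As $\zeta^-$ has all exponential moments, the second has probability $\mathcal O((j/i)^2)$. The sum of the products over $i>A'j$ is $\mathcal O(1/A')$. So $I_n/j_n$ is tight, and Proposition~\ref{prop:old} finishes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:NP}]
(i) By \eqref{eq:union}, \eqref{eq:delay} and Lemma~\ref{lem:rdy}, the largest degree of an old survivor is tight. Since $M_n\to\infty$, \eqref{eq:goal} holds.

(ii) Suppose first that \eqref{CV} holds. Then $a\to\infty$ and $\Gamma\to\infty$, so $D<\infty$ almost surely. Lemma~\ref{lem:CV}(c) and \eqref{eq:delay} give \eqref{eq:slow}, and Proposition~\ref{prop:exch} applies.

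Now suppose that \eqref{DV} holds. If $d$ is bounded and $\inf b>0$, use Proposition~\ref{prop:window} with $\mathcal D=\N$. If $a\to\infty$ and $D<\infty$ almost surely, use Proposition~\ref{prop:exch}. If $a\to\infty$ and $p:=\P(D=\infty)>0$, then $\P_k(L=\infty)\ge p$ by \eqref{NS}, and $b\ge pa$. So Proposition~\ref{prop:window} applies again with $\mathcal D=\N$.

(iii) If $\vp_2+\Gamma$ does not diverge, then \eqref{CV} holds. By Lemma~\ref{lem:CV}(c), there are $s_\ell\to\infty$ with $Q(s_\ell)\ge cG(s_\ell)$. Let $n$ be the first index with $u_n\ge s_\ell$. By Proposition~\ref{prop:old}, $u_n\le s_\ell+x_0$ for a constant $x_0$. Thus $Q(u_n-x_0)\ge cG(u_n)$ along these indices, and Proposition~\ref{prop:pers} excludes \eqref{NP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P}]
Under \eqref{Ma} and \eqref{eq:crit}, apply Lemma~\ref{lem:CV}(b) and Proposition~\ref{prop:pers}.

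Suppose that \eqref{eq:crit} fails. If $\liminf_ia(i)<\infty$, apply Proposition~\ref{prop:window} to an infinite set on which $a$ is bounded. If $a\to\infty$ and \eqref{DV} holds, apply Theorem~\ref{thm:NP}(ii).

Otherwise \eqref{CV} holds and $d^\sharp\ge R$. By Lemma~\ref{lem:CV}(b), $\Gamma$ is unbounded, so $D<\infty$ almost surely. Moreover, there are $s_\ell\to\infty$ with $Q(s_\ell)/G(s_\ell)\to0$. Let $y_\ell\to\infty$ so slowly that $\e^{a(0)y_\ell}Q(s_\ell)/G(s_\ell)\to0$. Let $n$ be the first index with $u_n\ge s_\ell+y_\ell$, so that $u_n=s_\ell+y_\ell+\mathcal O(1)$. By \eqref{eq:delay}, these indices satisfy \eqref{eq:slow}, and Proposition~\ref{prop:exch} applies.
\end{proof}

Corollary~\ref{cor} follows from these two theorems, Lemma~\ref{lem:CV}(c) and the bound $d^\sharp\le\limsup_id(i)$.

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
\textbf{Construction.} As in~\cite{GI,I26}, we insert blocks of high birth rates, but we keep them short enough for $\widehat\mu(3)$ to stay bounded. Start from $b(i)=i+2$ and $d\equiv1$, for which $\widehat\mu(3)=2/3$. At each stage we have a model with $b(i)=i+2$ for large $i$ and $\widehat\mu(3)<1$. Since $q_k(\lambda)\asymp k^{-\lambda-1}$, it satisfies \eqref{Ma} with some $\lambda^*<3$. Fix $\lambda^*+1<\alpha<\beta<4$. For large $K$, put $H:=\lceil K^\alpha\rceil$ and $H':=\lceil K^\beta\rceil$.

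In the current model, $\P(D\ge K)\asymp1/K$ and $S_K=\log K+\mathcal O_\P(1)$. So, for $\eps>0$, whp one of the first $K^{1+\eps}$ lives reaches degree $K$ by age $(1+\eps)\log K$. By Theorem~\ref{thm:ner}, $\sigma_j\sim(\log j)/\lambda^*$ on $\cS$. Taking $(1+\eps)(\lambda^*+1)<\alpha$, we obtain $\P(\sigma_H<\vartheta_K)\to0$ as $K\to\infty$. This probability depends only on $b(0),\ldots,b(K-1)$.

At stage $\ell$, redefine $b(i):=(i+2)^2$ for $K\le i<H'$. This increases $\widehat\mu(3)$ by $\mathcal O(K^{-4}H')=o(1)$. Choose $K$ so large that still $\widehat\mu(3)<1$, that $\P(\sigma_H<\vartheta_K)\le1/\ell$, that $H'/H\ge\ell$, and that $K$ exceeds twice the previous value of $H'$. The limiting model has $\widehat\mu(3)\le1$ by Fatou's lemma, and $\vp_1(\infty)=\infty$. It satisfies \eqref{eq:crit}, since $d^\sharp\le1<3=R$.

\textbf{Persistence fails.} Work in the limiting model and let $\ell\to\infty$. Whp $\vartheta_K\le\sigma_H$, and the first individual of degree $K$ reaches degree $H'$ within unit time. So $\sigma_{H'}\le\sigma_H+1$ whp, and $t_{H'}-t_H$ is bounded.

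Put $h:=\frac12\log(HH')$ and let $n$ be the first index with $t_n\ge t_H+h$. All ranks in $[H,H']$ have age $h+\mathcal O_\P(1)$ at $\tau_n$. Since $G(u)=\e^{-u}$ for $u\geq0$, we get $j_n\asymp\e^h$ and $u_n=h+\mathcal O(1)$. Apply \eqref{eq:union} and \eqref{eq:harris} to $F=\{\zeta^->y\}$ with $y$ large. This shows that the degrees $k$ of all old survivors satisfy $\vp_1(k)\le h+\mathcal O_\P(1)$.

On the other hand, fix $C,y>0$ and let $k$ be minimal with $\vp_1(k)\ge h+y$. Then $\P(D\ge k)\asymp\e^{-h}$. The limit of $S_k-\vp_1(k)$ has support unbounded below, because $\vp_1(\infty)=\infty$. So, for some $C'$, the probability that $h-C'\le S_k\le h-C$ is bounded below. It follows that a life has $D\ge k$, $S_k\le h-C$ and $L>h+C$ with probability at least $c\e^{-h}$. As $(H'-H)\e^{-h}\to\infty$, whp some rank in $(H,H']$ has such a life. Hence $\vp_1(M_n)-h\to\infty$ in probability, and \eqref{eq:goal} holds along these indices.
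\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Write $\lambda=\lambda^*$, $q_k=q_k(\lambda)$ and $t=\lambda^{-1}\log n$.

\textbf{Growth and the oldest individual.} Take $\lambda'\in(0,\lambda)$ with $\widehat\mu(\lambda')<\infty$. As $d$ is bounded and $b\to\infty$, comparing factors gives $p>1$ with $q_k\le q_k(\lambda')^p$ for all $k$. By Minkowski's inequality, $\|Z\|_p\le\sum_{k\geq1}q_k^{1/p}<\infty$. So $W>0$ on $\cS$ in Theorem~\ref{thm:ner}. It follows that $\tau_n-t\to x^*:=-\lambda^{-1}\log(\nu W)$ for a constant $\nu\in[1,2]$. Also, the logarithm of the label of an individual born at time $s$ is $\lambda s+\mathcal O_\P(1)$, uniformly in $s$.

In particular, $t_n=t+\mathcal O(1)$, so $j_n\asymp n\e^{-\lambda u_n}$ and $n\e^{-\lambda u_n}G(u_n)\asymp1$. As $G$ is non-increasing, $u_n-v_n$ is bounded. Proposition~\ref{prop:old} gives the claim on $O_n$.

\textbf{A Poisson limit.} Fix $A>1$ and let $k$ be maximal with $nq_k\ge A$. Since $q_{i+1}/q_i\to1$, we have $nq_k\to A$. Also $\lambda(\psi(k_n)-\psi(k))\le\log(q_k/q_{k_n})$ is bounded. So $\psi$, $\vp_1$ and $\vp_2$ change by $\mathcal O(1)$ between $k$ and $k_n$.

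Let $Y$ be a sum of independent exponential variables with rates $a(i)+\lambda$, $i<k$. Then
\[
\P(D\ge k,\,S_k\in\dd s)=q_k\e^{\lambda s}\,\P(Y\in\dd s).
\]
We have $\E Y=\psi(k)$ and $\operatorname{Var}Y\sim\vp_2(k)$. With $z(s):=(\psi(k)-s)/\sqrt{\vp_2(k)}$, the law of $z(Y)$ thus tends to the standard normal law $\Phi$. Moreover, $\lambda t\ge-\log q_k\ge\lambda\E Y+\frac{\lambda^2}2\operatorname{Var}Y$, so $t-Y\to\infty$ in probability.

If rank $j$ reaches degree $k$, give it the point $\xi_j:=(\sigma_j+S_k-t,\ z(S_k),\ L-S_k)$. Let $\pi_k$ be the law of $L$ under $\P_k$. It suffices to consider subsequences on which $\pi_k$ converges weakly on $[0,\infty]$ to some law $\pi$. Let $U$ be an interval and $V$ a continuity set of $\pi$. Given the earlier lives, the conditional probabilities of $\xi_j\in(-\infty,x]\times U\times V$ sum over $j$ to
\[
q_k\,\pi_k(V)\int\e^{\lambda s}B(t+x-s)\ind\{z(s)\in U\}\,\P(Y\in\dd s)\longrightarrow AW\e^{\lambda x}\Phi(U)\pi(V),
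\]
almost surely, by bounded convergence. Each of them is at most $nq_k\E[\e^{-\lambda(t-Y)};Y\le t+x]$, which tends to zero.

Hence the points converge, jointly with $W$, to a process that given $W$ is Poisson with intensity $AW\lambda\e^{\lambda x}\dd x\otimes\Phi\otimes\pi$. This is the usual martingale argument (compare~\cite{DR}). For a bounded continuous $g\ge0$ that vanishes when the first coordinate is large, form the products of the factors $\e^{-g(\xi_j)}/\E[\e^{-g(\xi_j)}\mid\text{earlier lives}]$. Stop before the conditional probabilities sum to more than a given constant. This gives a uniformly bounded martingale, each fixed factor of which tends to one in probability. So its terminal value tends to one weakly in $L^2$. Testing against compactly supported functions of $W$ identifies the limit of the Laplace functional.

\textbf{The richest individual.} Call a limit point $(x,z,\ell)$ alive if $x\le x^*<x+\ell$. There are finitely many points with $x\le x^*$. Almost surely their first coordinates are distinct, and none has $x=x^*$ or $x+\ell=x^*$. As $d$ is bounded, an alive point exists with probability at least $1-\e^{-cA}$.

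Over a range of degrees above $k$ on which $\vp_1$ increases by $\mathcal O(1)$, the function $\vp_2$ increases by $o(1)$. By Kolmogorov's inequality, an alive individual with first coordinate $x$ therefore has, at time $\tau_n$, a degree $k'$ with $\vp_1(k')=\vp_1(k)+x^*-x+o(1)$ in probability. So $\vp_1(M_n)-\vp_1(k)$ is tight on the event that an alive point exists, and the richest individual corresponds to the alive point with the smallest $x$.

This selection ignores the second coordinate, which is therefore standard normal. For the selected individual,
\[
\log I_n=\lambda(t-S_k)+\mathcal O_\P(1)=\log n-\lambda\psi(k)+\lambda\sqrt{\vp_2(k)}\,z(S_k)+\mathcal O_\P(1).
\]
Replacing $k$ by $k_n$ and letting $A\to\infty$ completes the proof.
\end{proof}

\section{Discussion and open problems}\label{sec:disc}

For Malthusian models with $a\to\infty$, one sequence describes all cases. Persistence occurs when $\vp_2+\Gamma$ is bounded, lack of persistence occurs when it diverges, and neither occurs otherwise. Assumption \eqref{Ma} enters only through the bound $\sup_tB(t+1)/B(t)<\infty$ in Proposition~\ref{prop:pers}. The model of Theorem~\ref{thm:ex} is built to violate this bound.

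We do not determine the order of $I_n$ when $d\to\infty$, which is~\cite[Open Problem 11.1]{HL}. Two further questions remain.

\begin{problem}
Which models satisfying \eqref{eq:crit} but not \eqref{Ma} are persistent?
\end{problem}

\begin{problem}
Characterise \eqref{NP} when the side condition of Theorem~\ref{thm:NP}(ii) fails, so that ties can matter as in Example (3).
\end{problem}

\appendix
\section{Proofs of the preliminary lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:CV}]
By \eqref{CV}, $a\to\infty$, so $R=a(i_0)>0$ for some $i_0$. For every real $\theta<\inf_{i\ge K}a(i)$, the product
\[
\prod_{i\ge K}\E\,\e^{\theta(E_i-1/a(i))}=\prod_{i\ge K}\frac{\e^{-\theta/a(i)}}{1-\theta/a(i)}
\]
is finite. By Doob's inequality, $\zeta^-$ has all exponential moments, and $\E\,\e^{\theta\zeta_K}<\infty$ for $\theta<\inf_{i\ge K}a(i)$.

(a) The variable $\zeta':=\sup_k(\vp_1(k)-\sum_{i<k,\,i\ne i_0}E_i)$ is finite and independent of $(D,E_{i_0})$. On $\{D\ge i_0\}$ we have $L\ge E_{i_0}+\vp_1(D+1)-\zeta'$. Choose $y$ with $\P(\zeta'\le y)\ge1/2$. The events $\{D\ge i_0\}$ and $\{\vp_1(D+1)>v\}$ are nested, hence positively correlated. So
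\[
G(u-y)\ge\tfrac12\P(D\ge i_0)\,\E Q(u-E_{i_0}).
\]
Now use \eqref{eq:delay} and the monotonicity of $Q$.

(b), (c) If $\vp_1(\infty)<\infty$, then $D<\infty$ by \eqref{NS}. In that case $\Gamma\to\infty$, $Q$ vanishes eventually and $d^\sharp=\infty$, in agreement with all claims. So let $\vp_1(\infty)=\infty$. The equivalences between $\Gamma$ and $Q/G$ follow from $G(u)/Q(u)\asymp\Gamma(k)$. By definition, $d^\sharp<R$ if and only if there are $\theta\in[0,R)$ and $c>0$ with
\begin{equation}\label{eq:bohl}
Q(u)\ge c\,\e^{-\theta(u-v)}Q(v)\qquad\text{for all }v\le u.
\end{equation}
If \eqref{eq:bohl} holds, then \eqref{eq:L} gives $G(u)\le\E Q(u-\zeta_0)\le c^{-1}Q(u)\,\E\,\e^{\theta\zeta_0}$.

Conversely, suppose that $G\le CQ$. Put $F(u):=\int_{-\infty}^u\e^{Rv}Q(v)\,\dd v$. By (a), $\e^{Ru}Q(u)\ge\eta F(u)$ for some $\eta\in(0,R]$, so $(\log F)'\ge\eta$. Hence, for $v\le u$,
\[
\e^{Ru}Q(u)\ge\eta\,\e^{\eta(u-v)}F(v)\ge\frac\eta R\,\e^{\eta(u-v)}\e^{Rv}Q(v).
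\]
This is \eqref{eq:bohl} with $\theta=R-\eta$.

Finally, let $\liminf_id(i)\ge R$. Since $a/b\ge\e^{d/a}$ and $a\to\infty$, we have $\liminf_{u\to\infty}Q(u-x)/Q(u)\ge\e^{Rx}$ for each $x>0$. By (a) and Fatou's lemma, $G/Q\to\infty$.

(d) Choose $K$ with $\inf_{i\ge K}a(i)>a(0)$. By \eqref{eq:L}, the probability in question is at most $\E Q(u_n-x-y-\zeta_K)$. By (a) and \eqref{eq:delay}, $Q(u_n-z)/G(u_n)\le C\e^{a(0)z}$ for $z\ge0$. Dominated convergence gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rdy}]
Choose $\eta>0$ and $\ell$ such that $d(i)\ge R+\eta$ for all $i\ge\ell$. Then $a(i)=R$ for some $i<\ell$. So $f_\ell$ is a convolution with the $\mathrm{Exp}(R)$ density, and $f_\ell(u-x)\le\e^{Rx}f_\ell(u)$ for $x\ge0$. For $k\ge\ell$, \eqref{eq:dens} gives
\[
\P(X(u)\ge k)=\P(D\ge\ell)\int_0^uf_\ell(u-x)\P_\ell(X(x)\ge k)\,\dd x\le b(\ell-1)G(u)\int_0^\infty\e^{Rx}\P_\ell(X(x)\ge k)\,\dd x.
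\]
The last integrand is at most $\e^{-\eta x}$ and tends to zero as $k\to\infty$. Thus $X(u)$, given $L>u$, is tight uniformly in $u$. By \eqref{NS}, the highest degree reached within time $C$ from any fixed degree is finite almost surely. The Markov property at age $u$ completes the proof.
\end{proof}

\end{document}
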